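\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\title{An elementary construction of the spectral triple \\[5pt] of the quantum projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\az}{\triangleright}
\newcommand{\za}{\triangleleft}
\newcommand{\aaz}{\,\textrm{\footnotesize$\blacktriangleright$}\,}
\newcommand{\inner}[1]{\left<#1\right>}
\newcommand{\deb}{\bar{\partial}}

\begin{document}

\maketitle

\begin{abstract}\noindent
We give a short proof of the theorem of D'Andrea, D\k{a}browski and Landi that the Dolbeault-Dirac operator of $\CP^2_q$ defines a $0^+$-summable even spectral triple, equivariant under $U_q(su(3))$. The operator is a direct sum of $2\times 2$ blocks, whose entries are computed by raising a $U_q(su(2))$-invariant vector to the highest weight. This gives the spectrum for every value of the free parameter in the operator, with no Casimir element, Gelfand-Tsetlin basis or branching rule.
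\end{abstract}

\section{Introduction}

A spectral triple \cite{Con94} consists of a $*$-algebra $\A$, represented faithfully by bounded operators on a Hilbert space $\HH$, and of a selfadjoint operator $D$ whose resolvent is compact and whose commutators with $\A$ are bounded. It is \emph{even} if a grading $\gamma$ commutes with $\A$ and anticommutes with $D$. It is \emph{$0^+$-dimensional} if $(1+D^2)^{-\epsilon/2}$ is of trace class for all $\epsilon>0$. It is \emph{equivariant} under a Hopf $*$-algebra $\mathcal{U}$ if, on a core for $D$, the representation extends to the crossed product $\A\rtimes\mathcal{U}$ in such a way that $\mathcal{U}$ commutes with $D$ and $\gamma$.

On quantum flag manifolds the delicate condition is the one on the resolvent. After the standard Podle\'s sphere \cite{DS03}, the first case to be settled was the quantum projective plane $\CP^2_q$, by D'Andrea, D\k{a}browski and Landi \cite{DDL}. They introduced a family of Dolbeault-Dirac operators depending on a parameter $s>0$. For one value of $s$ they showed, by commutator computations in each degree, that $D^2$ is an affine function of a Casimir element. They then found the spectrum by decomposing the forms in the Gelfand-Tsetlin basis. The Casimir method was extended to all quantum projective spaces in \cite{DD10,Mat18}. Das, \'O Buachalla and Somberg \cite{DOS} gave a different proof for these spaces. It rests on noncommutative K\"ahler structures, on branching rules, and on computations with highest weight forms in the Heckenberger-Kolb calculus.

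In this note we prove the theorem of \cite{DDL}, with the full spectrum and for all $s>0$, from two short computations with the defining relations of $U_q(su(3))$. The first (Lemma~\ref{lem:key}) takes a $U_q(su(2))$-invariant vector $a$ in an irreducible module and applies the generator $E_2$ as many times as possible. The last nonzero vector obtained determines the highest weight, shows that $a$ is unique up to scale, and yields the norm of $E_2a$. The second (Lemma~\ref{lem:van}) is a Bochner-type argument showing that $D$ is injective on $1$-forms, so that these never have to be decomposed. The only background needed is highest weight theory and the Peter-Weyl theorem. The relation with the Casimir element, the identity $\deb^2=0$ and the Dolbeault cohomology come out as consequences.

Several ingredients have precedents. The use of multiplicity one to diagonalize the Laplacian is central in \cite{DOS}. For the quantum quadric of type $B_2$, D\'iaz Garc\'ia, \'O Buachalla and Wagner \cite{DOW} reduce forms to a single component and express adjoints through ladder operators, much as we do in Sect.~\ref{sec:4}. The two numbers in Lemma~\ref{lem:key} are known: they are squares of Gelfand-Tsetlin matrix elements (see \cite[Sect.~7.3]{KS97}), and Khalkhali and Moatadelro \cite{KM11} used the first to determine holomorphic sections of line bundles. The recursion in its proof is a case of the higher order Serre relations \cite[Ch.~7]{Lus93}. Our contribution is the direct argument, which replaces both the Gelfand-Tsetlin formulas and the computation of $D^2$.

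Sect.~\ref{sec:2} contains the lemmas on $U_q(su(3))$-modules, and Sect.~\ref{sec:3} recalls the quantum group $SU_q(3)$. Forms are introduced in Sect.~\ref{sec:4} and the theorem is proved in Sect.~\ref{sec:5}. The inner product on forms printed in \cite{DDL} has to be rescaled by a constant in each degree for $D$ to be symmetric; the appendix explains this point and covers the unscaled inner product as well.

\section{The Hopf algebra $U_q(su(3))$ and its singlets}\label{sec:2}

Fix $0<q<1$ and put $[z]:=(q^z-q^{-z})/(q-q^{-1})$, so that $[2][z]=[z+1]+[z-1]$. We keep the conventions of \cite{DDL}. The generators of $U_q(su(3))$ are commuting invertible elements $K_i=K_i^*$ and elements $E_i$, $F_i=E_i^*$, for $i=1,2$. For $j\neq i$ they satisfy
\begin{gather}
K_iE_i=qE_iK_i\;,\quad K_iE_j=q^{-1/2}E_jK_i\;,\quad
[E_i,F_i]=\frac{K_i^2-K_i^{-2}}{q-q^{-1}}\;,\quad [E_i,F_j]=0\;,\notag\\
E_i^2E_j-[2]E_iE_jE_i+E_jE_i^2=0\;,\label{eq:serre}
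\end{gather}
and the adjoint relations. The $K_i$ are group-like, $\Delta(E_i)=E_i\otimes K_i+K_i^{-1}\otimes E_i$ and $S(E_i)=-qE_i$. The elements with index $1$ generate $U_q(su(2))$.

A vector $f$ has \emph{weight} $(m_1,m_2)$ if $K_if=q^{m_i/2}f$. Thus $E_1$ adds $(2,-1)$ to the weight, $E_2$ adds $(-1,2)$, and the $F_i$ subtract the same amounts. We use the following standard facts \cite[Ch.~3 and 7]{KS97}. For integers $n_1,n_2\geq 0$ there is a unique irreducible $*$-representation $V_{(n_1,n_2)}$ with highest weight $(n_1,n_2)$. The vectors killed by both $E_i$ form a line, the lowest weight is $(-n_2,-n_1)$, and
\begin{equation}\label{eq:dim}
\dim V_{(n_1,n_2)}=\tfrac12(n_1+1)(n_2+1)(n_1+n_2+2)\;.
\end{equation}
By a \emph{module} we mean an orthogonal direct sum of such representations; tensor products of modules are modules. For $f$ of weight $(m_1,m_2)$, the relation for $[E_i,F_i]$ gives
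\begin{align}
E_i^kF_if&=F_iE_i^kf+[k][m_i+k-1]\,E_i^{k-1}f\;,\label{eq:comm}\\
\|F_if\|^2&=\|E_if\|^2+[m_i]\,\|f\|^2\;.\label{eq:norm}
\end{align}
If moreover $f\neq 0$, then
\begin{equation}\label{eq:string}
F_if=0\,,\;\; m_i=-k\qquad\Longrightarrow\qquad E_i^kf\neq 0\,,\;\; E_i^{k+1}f=0\;,
\end{equation}
and the same holds with $E_i$ and $F_i$ exchanged and $m_i=k$.

A \emph{singlet} is a weight vector $a$ with $m_1=0$ and $E_1a=F_1a=0$. A \emph{doublet} is a pair $v=(v_+,v_-)$ of weight vectors with $m_1=\pm1$ such that $E_1v=(0,v_+)$ and $F_1v=(v_-,0)$. By \eqref{eq:norm}, a doublet has $\|v_+\|=\|v_-\|$.

\begin{lemma}\label{lem:sd}
If $a$ is a singlet, then $(E_1E_2a,E_2a)$ and $(F_2a,F_1F_2a)$ are doublets. If $v$ is a doublet, then
$$
v^\uparrow:=[2]E_2v_+-E_1E_2v_-\;,\qquad v^\downarrow:=[2]F_2v_--F_1F_2v_+
$$
are singlets.
\end{lemma}

\begin{proof}
The vector $f=E_2a$ has $m_1=-1$ and $F_1f=0$. Hence $E_1^2f=0$ by \eqref{eq:string} and $F_1E_1f=f$ by \eqref{eq:comm}, so $(E_1f,f)$ is a doublet. The vector $v^\uparrow=([2]E_2E_1-E_1E_2)v_-$ has $m_1=0$, and \eqref{eq:serre} gives $E_1v^\uparrow=E_2E_1^2v_-=0$. Then $F_1v^\uparrow=0$ by \eqref{eq:norm}. The other two claims follow by exchanging $E$ with $F$ and $v_+$ with $v_-$.
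\end{proof}

\begin{lemma}\label{lem:key}
The singlets of $V_{(n_1,n_2)}$ form a line, of weight $(0,n_2-n_1)$. They satisfy
$$
\|E_2a\|^2=\frac{[n_1][n_2+2]}{[2]}\,\|a\|^2\;,\qquad
\|F_2a\|^2=\frac{[n_1+2][n_2]}{[2]}\,\|a\|^2\;.
$$
\end{lemma}

\begin{proof}
\textit{Step 1: uniqueness.} Let $a\neq 0$ be a singlet of weight $(0,N)$ in an irreducible module, and let $n$ be the largest integer such that $y:=E_2^na\neq 0$. Given $k\geq 1$, put $x_j:=E_2^{k-j}E_1E_2^ja$ for $0\leq j\leq k$. Then $x_0=0$, and $x_{j+1}=[2]x_j-x_{j-1}$ by \eqref{eq:serre}. Hence $x_j=[j]x_1$. For $k=n+1$ the last term $x_{n+1}$ vanishes, so all of them do. From this and from the case $k=n$ we get
\begin{equation}\label{eq:top}
E_2E_1y=0\;,\qquad E_2^nE_1E_2a=0\;,\qquad E_1y=[n]E_2^{n-1}E_1E_2a\quad(\textrm{if }n\geq 1)\;.
\end{equation}
Since $E_2y=E_2E_1y=0$, induction with \eqref{eq:serre} gives $E_2E_1^ky=0$ for all $k$. Also $F_1y=0$, and $y$ has weight $(-n,N+2n)$. By \eqref{eq:string}, $E_1^ny$ is then a nonzero vector of weight $(n,N+n)$ killed by $E_1$ and $E_2$. So the module is $V_{(n,N+n)}$.

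In $V_{(n_1,n_2)}$, therefore, every nonzero singlet has $n=n_1$ and $N=n_2-n_1$, and $E_1^{n_1}E_2^{n_1}$ maps the singlets injectively into the highest weight line.

\medskip
\textit{Step 2: existence.} Let $a'$ be a lowest weight vector of $V_{(n_1,0)}$ and $a''$ a highest weight vector of $V_{(0,n_2)}$. Both are singlets by \eqref{eq:norm}, so $a'\otimes a''$ is a singlet of weight $(0,n_2-n_1)$. By \eqref{eq:string}, the vector $E_2^k(a'\otimes a'')=q^{kn_2/2}E_2^ka'\otimes a''$ is nonzero exactly for $k\leq n_1$. The component of $a'\otimes a''$ in some irreducible summand is thus a nonzero singlet with $n=n_1$. By Step 1 that summand is $V_{(n_1,n_2)}$.

\medskip
\textit{Step 3: the norms.} Take $a$ and $y$ in $V_{(n_1,n_2)}$ as in Step 1, with $n=n_1$. The first formula is trivial if $n=0$, so let $n\geq 1$ and put $v:=(E_1E_2a,E_2a)$. By Lemma~\ref{lem:sd} and uniqueness, $v^\downarrow=\lambda a$ for some scalar $\lambda$. Since $E_1a=0$,
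$$
\lambda\|a\|^2=\inner{a,v^\downarrow}=[2]\,\|E_2a\|^2\;.
$$
We find $\lambda$ by applying $E_2^n$. The vectors $v_+$ and $v_-$ have $m_2=N+1$ and $m_2=N+2$, and $E_2^n$ kills both. As $N+n=n_2$, equations \eqref{eq:comm} and \eqref{eq:top} give
$$
E_2^nF_2v_-=[n][n_2+1]\,y\;,\qquad E_2^nF_2v_+=[n_2]\,E_1y\;,\qquad F_1E_1y=[n]\,y\;.
$$
Since $F_1$ commutes with $E_2$, it follows that
$$
\lambda y=E_2^nv^\downarrow=[n]\bigl([2][n_2+1]-[n_2]\bigr)y=[n_1][n_2+2]\,y\;.
$$
This is the first formula. The second follows from \eqref{eq:norm} and the identity
$$
[n_1][n_2+2]+[2][n_2-n_1]=[n_1+2][n_2]\;.\qedhere
$$
\end{proof}

\section{The quantum group $SU_q(3)$}\label{sec:3}

Let $\A(SU_q(3))$ be the Hopf $*$-algebra spanned by the matrix coefficients of the $V_{(n_1,n_2)}$, with its canonical left and right actions $\az$ and $\za$ of $U_q(su(3))$. Let $\vartheta$ be the linear antiautomorphism that fixes $K_i$ and exchanges $E_i$ with $F_i$, and put $h\aaz f:=f\za\vartheta(h)$. The left actions $\az$ and $\aaz$ commute. Each obeys the Leibniz rule given by the coproduct, and each leaves the Haar state $\varphi$ invariant.

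We recall from \cite[Ch.~11]{KS97} that $\varphi(f^*g)$ is an inner product, for which $\az$ is a $*$-representation and left multiplications are bounded. The Peter-Weyl theorem is the orthogonal decomposition
\begin{equation}\label{eq:PW}
\A(SU_q(3))\simeq\bigoplus\nolimits_{n_1,n_2\geq 0}V_{(n_1,n_2)}\otimes V_{(n_1,n_2)}\;,
\end{equation}
with $\az$ acting on the first factor and $\aaz$ on the second.

To make $\aaz$ a $*$-representation one has to insert a modular factor. The rule $(f\za h)^*=f^*\za S(h)^*$ translates into
\begin{equation}\label{eq:star}
(h\aaz f)^*=S(h^*)\aaz f^*\;,
\end{equation}
while invariance of $\varphi$ gives $\varphi\bigl((h\aaz f)g\bigr)=\varphi\bigl(f(S(h)\aaz g)\bigr)$. Hence
\begin{equation}\label{eq:adj}
\varphi\bigl((h\aaz f)^*g\bigr)=\varphi\bigl(f^*(S^2(h^*)\aaz g)\bigr)\;.
\end{equation}
On generators one sees that $S^2(h)=\kappa h\kappa^{-1}$ with $\kappa:=(K_1K_2)^4$. So both actions are $*$-representations for
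$$
\inner{f,g}:=\varphi\bigl(f^*(\kappa\aaz g)\bigr)\;.
$$
This is the Haar inner product rescaled by $q^{2(m_1+m_2)}$ on the $\aaz$-weight space $(m_1,m_2)$.

From now on we write $hf$ for $h\aaz f$, and weights, singlets and doublets refer to this action. By \eqref{eq:PW}, $\A(SU_q(3))$ is a module in the sense of Sect.~\ref{sec:2}, and it contains $V_{(n_1,n_2)}$ with multiplicity $\dim V_{(n_1,n_2)}$.

\section{Antiholomorphic forms on $\CP^2_q$}\label{sec:4}

In the terminology above, the spaces of forms defined in \cite[Sect.~5]{DDL} are
\begin{align*}
\Omega^{(0,0)}&=\{\textrm{singlets of }\A(SU_q(3))\textrm{ of weight }(0,0)\}=:\A(\CP^2_q)\;,\\
\Omega^{(0,1)}&=\{\textrm{doublets of }\A(SU_q(3))\textrm{ of weights }(1,1),\,(-1,2)\}\;,\\
\Omega^{(0,2)}&=\{\textrm{singlets of }\A(SU_q(3))\textrm{ of weight }(0,3)\}\;.
\end{align*}
We write an element of their direct sum $\Omega$ as $\omega=(a,v,b)$, and use the inner product $\inner{\,,\,}$ on each component. Thus
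\begin{equation}\label{eq:ip}
\|\omega\|^2=\varphi(a^*a)+q^4\varphi(v_+^*v_+)+q^2\varphi(v_-^*v_-)+q^6\varphi(b^*b)\;.
\end{equation}
By the Leibniz rule, left multiplication by $x\in\A(\CP^2_q)$ commutes with $K_1,K_2,E_1,F_1$, and
\begin{equation}\label{eq:leib}
E_2(xf)=x(E_2f)+(E_2x)(K_2f)\;,\qquad F_2(xf)=x(F_2f)+(F_2x)(K_2f)\;.
\end{equation}
In particular $\A(\CP^2_q)$ is an algebra, closed under $*$ by \eqref{eq:star}, and it acts on $\Omega$ preserving the degree. By \eqref{eq:ip} this is a bounded $*$-representation. It is faithful because $1\in\Omega^{(0,0)}$.

With $X:=F_2F_1-\frac{2}{[2]}F_1F_2$ and $Y:=E_2E_1-\frac{2}{[2]}E_1E_2$, the Dolbeault operators of \cite{DDL} are
\begin{equation}\label{eq:def}
\begin{aligned}
\deb a&:=(X^*a,E_2a)\;, &\qquad \deb v&:=-E_2v_+-Yv_-\;,\\
\deb^\dag b&:=-(F_2b,Y^*b)\;, & \deb^\dag v&:=Xv_++F_2v_-\;.
\end{aligned}
\end{equation}
Inserting the definitions of singlet and doublet, these become
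\begin{equation}\label{eq:short}
\deb a=(E_1E_2a,E_2a)\;,\quad \deb v=-\tfrac{2}{[2]}v^\uparrow\;,\quad
\deb^\dag b=-(F_2b,F_1F_2b)\;,\quad \deb^\dag v=\tfrac{2}{[2]}v^\downarrow\;.
\end{equation}
By Lemma~\ref{lem:sd} and a count of weights, $\deb$ and $\deb^\dag$ send forms to forms, raising and lowering the degree by one. By \eqref{eq:def} they are adjoint to each other. Since the two components of a doublet have the same norm,
\begin{equation}\label{eq:two}
\|\deb a\|^2=2\,\|E_2a\|^2\;,\qquad \|\deb^\dag b\|^2=2\,\|F_2b\|^2\;.
\end{equation}

\begin{lemma}\label{lem:van}
A $1$-form $v$ with $\deb v=0$ and $\deb^\dag v=0$ is zero.
\end{lemma}

\begin{proof}
Take the inner product of $v^\uparrow=0$ with $E_2v_+$, and of $v^\downarrow=0$ with $F_2v_-$. As $F_1E_2v_+=E_2v_-$ and $E_1F_2v_-=F_2v_+$, we obtain
$$
\|E_2v_-\|^2=[2]\,\|E_2v_+\|^2\;,\qquad \|F_2v_+\|^2=[2]\,\|F_2v_-\|^2\;.
$$
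Using \eqref{eq:norm} for $v_-$ and then for $v_+$,
$$
\|F_2v_+\|^2=[2]\bigl(\|E_2v_-\|^2+[2]\|v_-\|^2\bigr)
=[2]^2\bigl(\|E_2v_+\|^2+\|v_+\|^2\bigr)=[2]^2\,\|F_2v_+\|^2\;.
$$
Since $[2]>1$, all these quantities vanish. Hence $v_+=0$ and $v_-=F_1v_+=0$.
\end{proof}

\section{The spectral triple}\label{sec:5}

Let $\HH$ be the completion of $\Omega$, and let $\gamma$ be $+1$ on even forms and $-1$ on odd forms. For $s>0$, the Dirac operator of \cite{DDL} is the symmetric odd operator
\begin{equation}\label{eq:D}
D(a,v,b):=(\deb^\dag v\,,\;\deb a+s\,\deb^\dag b\,,\;s\,\deb v)\;.
\end{equation}

\begin{thm}\label{thm:main}
For every $s>0$ the operator $D$ is essentially selfadjoint on $\Omega$, and its closure makes $(\A(\CP^2_q),\HH,D,\gamma)$ an even, $U_q(su(3))$-equivariant spectral triple of dimension $0^+$.
\end{thm}

The case $s=\sqrt{[2]/2}$ is \cite[Prop.~6.1]{DDL}. We begin by diagonalizing $D$.

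\begin{lemma}\label{lem:spec}
The space $\Omega$ has an orthonormal basis of eigenvectors of $D$. The kernel is $\C 1$, and the other eigenvalues are, for $n\geq 1$,
\begin{align*}
&\pm\sqrt{\tfrac{2}{[2]}[n][n+2]} &&\textrm{with multiplicity }\;(n+1)^3\;,\\
&\pm s\sqrt{\tfrac{2}{[2]}[n+1][n+2]} &&\textrm{with multiplicity }\;\tfrac12 n(n+3)(2n+3)\;.
\end{align*}
Multiplicities are added if a value occurs in both series.
\end{lemma}

\begin{proof}
Split $\A(SU_q(3))$ into an orthogonal sum of irreducible modules $V$, and let $\Omega(V)$ be the space of forms with all components in $V$. Then $\Omega$ is the orthogonal sum of the $\Omega(V)$, and $D$ preserves each of them. Let $V\simeq V_{(n_1,n_2)}$.

By Lemma~\ref{lem:key}, the even part of $\Omega(V)$ is a line of $0$-forms if $n_2=n_1$, a line of $2$-forms if $n_2=n_1+3$, and zero otherwise. By Lemma~\ref{lem:van}, $D$ maps the odd part injectively into the even part. So $\Omega(V)=0$ except in those two cases, and in those cases the odd part has dimension at most one.

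Let $\omega$ be a unit vector in the even part, and put $\mu:=\|D\omega\|$. By \eqref{eq:two} and Lemma~\ref{lem:key},
\begin{equation}\label{eq:mu}
\mu^2=\begin{cases}
\frac{2}{[2]}[n][n+2] & \textrm{if }V\simeq V_{(n,n)}\;,\\[5pt]
\frac{2s^2}{[2]}[n+2][n+3] & \textrm{if }V\simeq V_{(n,n+3)}\;.
\end{cases}
\end{equation}
This vanishes only for $V=\C1$, which contains no nonzero doublet. In all other cases $\{\omega,\mu^{-1}D\omega\}$ is an orthonormal basis of $\Omega(V)$. Being odd and symmetric, $D$ has the matrix
$$
\begin{pmatrix}0&\mu\\ \mu&0\end{pmatrix}
$$
in this basis, with eigenvalues $\pm\mu$. Each block occurs $\dim V$ times. The statement follows from \eqref{eq:dim}, after replacing $n$ by $n-1$ in the second series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Essential selfadjointness follows from Lemma~\ref{lem:spec}. Since $[n]\geq q^{1-n}$ for $n\geq 1$, the same lemma bounds the trace of $(1+D^2)^{-\epsilon/2}$ by a constant times $1+\sum_n n^3q^{\epsilon n}$, which is finite for every $\epsilon>0$. In particular the resolvent is compact.

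Let $x\in\A(\CP^2_q)$. By \eqref{eq:short} and \eqref{eq:leib}, $[D,x]$ sends a $0$-form $a$ to a doublet with second component $(E_2x)a$, and a $2$-form $b$ to a doublet with first component $-sq^{3/2}(F_2x)b$. The two components of a doublet have the same norm, and left multiplication by $E_2x$ or $F_2x$ is bounded for the Haar norm. So $[D,x]$ is bounded on even forms. It is then bounded on odd forms too, because
$$
\inner{\omega,[D,x]v}=-\inner{[D,x^*]\omega,v}
$$
for $\omega$ even and $v$ odd. As $\Omega$ is a core, $x$ preserves the domain of the closure of $D$ and the bound extends to it.

The grading commutes with the algebra and anticommutes with $D$. Finally, $\az$ commutes with $\aaz$, so it gives a $*$-representation on $\Omega$ which commutes with $D$ and $\gamma$. The Leibniz rule for $\az$ says that this representation and that of $\A(\CP^2_q)$ combine into a representation of the crossed product.
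\end{proof}

The remaining spectral and cohomological results of \cite{DDL} can be read off from the blocks. Put $H:=(K_1K_2^{-1})^{2/3}$. The Casimir element of \cite{RP91}, as normalized in \cite{DDL}, is a central element of $U_q(su(3))$ extended by $H^{\pm1}$, of the form
$$
\mathcal{C}_q=\frac{(H+H^{-1})\bigl((qK_1K_2)^2+(qK_1K_2)^{-2}\bigr)+H^2+H^{-2}-6}{(q-q^{-1})^2}+\ldots\;,
$$
where each omitted term ends with $E_1$ or $E_2$.

\begin{prop}
For $s=\sqrt{[2]/2}$ one has $D^2=[2]^{-1}(\mathcal{C}_q-2)$ on $\Omega$, with $\mathcal{C}_q$ acting by either $\az$ or $\aaz$.
\end{prop}

\begin{proof}
Evaluation on a highest weight vector shows that $\mathcal{C}_q$ acts on $V_{(n_1,n_2)}$ as the scalar
$$
[\tfrac13(n_1-n_2)]^2+[\tfrac13(2n_1+n_2)+1]^2+[\tfrac13(n_1+2n_2)+1]^2\;.
$$
By \eqref{eq:PW} its two actions agree. On $V_{(n,n)}$ the element $\mathcal{C}_q-2$ equals $2[n+1]^2-2=2[n][n+2]$. On $V_{(n,n+3)}$ it equals $[n+2]^2+[n+3]^2-1=[2][n+2][n+3]$. In both cases this is $[2]\mu^2$, by \eqref{eq:mu}.
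\end{proof}

\begin{prop}
One has $\deb^2=0$ and an orthogonal decomposition $\Omega=\C1\oplus\deb\Omega\oplus\deb^\dag\Omega$. The cohomology of $\deb$ is $\C$ in degree $0$ and vanishes in degrees $1$ and $2$.
\end{prop}

\begin{proof}
Apart from $\C1$, each nonzero $\Omega(V)$ is the sum of two lines in consecutive degrees. The operator $\deb$ maps the lower one onto the upper one and kills the upper one, and $\deb^\dag$ does the opposite.
\end{proof}

\appendix
\section{The normalization of the inner product}

In \cite[Eq.~(5.9)]{DDL} the norm on forms is written as in \eqref{eq:ip}, but without the powers of $q$; call it $\|\cdot\|_0$. The argument there uses that $\aaz$ is a $*$-representation. By \eqref{eq:adj}, however, the adjoint of $E_i\aaz$ for the Haar inner product is $q^{-2}F_i\aaz$, so these powers are needed.

They only rescale each degree. For a $1$-form, the equality $\|v_+\|=\|v_-\|$ reads $\varphi(v_-^*v_-)=q^2\varphi(v_+^*v_+)$. Hence $\|\cdot\|^2=c_k\|\cdot\|_0^2$ on $\Omega^{(0,k)}$, with
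$$
c_0=1\;,\qquad c_1=2q^3/[2]\;,\qquad c_2=q^6\;.
$$
The two norms are equivalent, so they give the same space $\HH$ and the same spectrum for $D$. The choice \eqref{eq:ip} is the one for which $\deb^\dag$, as defined in \eqref{eq:def}, is the adjoint of $\deb$.

One may instead keep $\|\cdot\|_0$ and replace $\deb^\dag$ in \eqref{eq:D} by the adjoint of $\deb$ for that norm. Multiplication by $c_k^{-1/2}$ in degree $k$ is a unitary from $(\Omega,\|\cdot\|_0)$ to $(\Omega,\|\cdot\|)$, commuting with $\A(\CP^2_q)$, with $\az$ and with $\gamma$. It carries the new operator with parameter $s$ to $c_1^{-1/2}$ times the operator \eqref{eq:D} with parameter $sc_1c_2^{-1/2}=2s/[2]$. Since Theorem~\ref{thm:main} holds for all values of the parameter, it holds with this convention as well.

\begin{thebibliography}{99}

\bibitem{Con94}
A.~Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.

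\bibitem{DS03}
L.~D\k{a}browski and A.~Sitarz, \emph{Dirac operator on the standard Podle\'s quantum sphere}, Banach Center Publ. 61 (2003), 49--58.

\bibitem{DD10}
F.~D'Andrea and L.~D\k{a}browski, \emph{Dirac operators on quantum projective spaces}, Commun. Math. Phys. 295 (2010), 731--790; arXiv:0901.4735.

\bibitem{DDL}
F.~D'Andrea, L.~D\k{a}browski and G.~Landi, \emph{The noncommutative geometry of the quantum projective plane}, Rev. Math. Phys. 20 (2008), 979--1006; arXiv:0712.3401.

\bibitem{DOS}
B.~Das, R.~\'O Buachalla and P.~Somberg, \emph{A Dolbeault-Dirac spectral triple for quantum projective space}, arXiv:1903.07599.

\bibitem{DOW}
F.~D\'iaz Garc\'ia, R.~\'O Buachalla and E.~Wagner, \emph{A Dolbeault-Dirac spectral triple for the $B_2$-irreducible quantum flag manifold}, arXiv:2109.09885.

\bibitem{KM11}
M.~Khalkhali and A.~Moatadelro, \emph{The homogeneous coordinate ring of the quantum projective plane}, arXiv:1007.3255.

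\bibitem{KS97}
A.~Klimyk and K.~Schm\"udgen, \emph{Quantum Groups and Their Representations}, Springer, 1997.

\bibitem{Lus93}
G.~Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, 1993.

\bibitem{Mat18}
M.~Matassa, \emph{On the Dolbeault-Dirac operators on quantum projective spaces}, J. Lie Theory 28 (2018), 211--244; arXiv:1507.01823.

\bibitem{RP91}
M.J.~Rodr\'iguez-Plaza, \emph{Casimir operators of $U_q(sl(3))$}, J. Math. Phys. 32 (1991), 2020--2027.

\end{thebibliography}

\end{document}
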